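\documentclass[12pt]{iopart}

\usepackage{iopams}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqs}{\begin{eqnarray}}
\newcommand{\eeqs}{\end{eqnarray}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Further Exact Results for Spanning Trees on Body-Centered Cubic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

The growth constant $z_{bcc(d)}$ for spanning trees on the $d$-dimensional
body-centered cubic lattice is a hypergeometric value, which has been related
to $L$-functions for $d \le 4$. We prove that
$z_{bcc(6)}=8L'(f_6,0)-8L'(f_4,-1)-R$, where $f_6$ and $f_4$ are the level 8
newforms of weights 6 and 4 and $R$ is a single integral of gamma functions. We
also obtain a geometrically convergent series for $z_{bcc(6)}$. For every $d$,
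we extend the closed form for the leading coefficient to all coefficients in the
large-size expansion of $\ln N_{ST}$ on a box with periodic, free or wired
sides. Suitably truncated, this expansion has an exponentially small error.

\end{abstract}

\maketitle

\section{Introduction}

A spanning tree of a finite connected graph $G$ is a set of edges that joins all
$n$ vertices and contains no circuit. We write $N_{ST}(G)$ for the number of
such trees. On large sections of a lattice $\Lambda$, the ratio
$n^{-1}\ln N_{ST}$ tends to a growth constant $z_\Lambda$, and only for a few
lattices can this constant be evaluated exactly. Here we give two results for
the $d$-dimensional body-centered cubic lattice $bcc(d)$. The first,
eqs. (\ref{series}) and (\ref{z6}), is a modular evaluation of $z_{bcc(6)}$. The
second, eq. (\ref{main}), gives in closed form every term in the expansion of
$\ln N_{ST}$ for a box, in all dimensions.

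Shrock and Wu \cite{sw} derived a series for $z_{bcc(d)}$, and Chang and Shrock
\cite{cs} summed it as a hypergeometric function; see also \cite{gr}. It was
later expressed through $L$-values by Samart \cite{samart} for $d=3$ and by
Papanikolas, Rogers and Samart \cite{prs} for $d=4$. We know of no such relation
for $d \ge 5$. The forms $f_4$ and $f_6$ have appeared in the finite-field and
$p$-adic analogues of the case $d=6$ \cite{fop,osz}. Our formula for $d=6$ falls
short of a pure $L$-value evaluation, since one integral remains, and we have no
counterpart for $d=5$.

Finite-size corrections have been studied in detail in two dimensions
\cite{dd,ik}. In general dimension, the hypercubic lattice has been treated
through the constant term for tori \cite{cjk} and boxes \cite{louis,hk}, with
local terms given by Bessel integrals; see \cite{vertman,mv} for further
expansions on tori. For $bcc(d)$ we find that all of the boundary terms are
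given by the function of Ref. \cite{cs}, and that the corrections for a cube are
$L$-values of cusp forms.

\section{Background and Method}

The vertices of $bcc(d)$ are the corners and the centers of the unit cubes of
${\mathbb Z}^d$, and each center is joined to its $2^d$ corners. Put
\beq
\phi(x)=\ln\Bigl(1-\prod_{j=1}^d\cos^2\pi x_j\Bigr) \ , \qquad
A(s)=\frac{\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s+1)} \ ,
\eeq
so that $A(s)$ is the mean of $|\cos\theta|^{2s}$. Then \cite{sw,cs}
$z_{bcc(d)}=d\ln2+I_d$, where
\beqs
I_d &=& \frac12\int_{[0,1]^d}\phi(x)\,dx
=-\frac12\sum_{n\ge1}\frac{A(n)^d}{n} \nonumber\\
&=& -2^{-(d+1)}\,{}_{d+2}F_{d+1}([1,1,3/2,\cdots,3/2],[2,\cdots,2],1) \ .
\label{Id}
\eeqs

Let $\chi$ be the odd character modulo 4 and $\beta(s)=\sum\chi(n)n^{-s}$. Let
$\sigma_k(n)$ be the divisor sum, taken to be zero for nonintegral $n$. We write
modular forms as power series in $p$. With $\eta_k=p^{k/24}\prod_{n\ge1}(1-p^{kn})$,
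we need
\beqs
\fl f_4=\eta_2^4\eta_4^4=p-4p^3-2p^5+24p^7+\cdots \ , \nonumber\\
\fl h=\eta_2^{12}=p-12p^3+54p^5-88p^7-99p^9+540p^{11}+\cdots \ , \nonumber\\
\fl f_6=h+32\eta_2^4\eta_8^8=p+20p^3-74p^5-24p^7+157p^9+124p^{11}+\cdots \ .
\eeqs
The form $h$ has weight 6 and level 4, and $f_k$ is the newform of weight $k$ and
level 8. For $f=\sum a_np^n$ let $L(f,s)=\sum a_nn^{-s}$. The function
$(\sqrt2/\pi)^s\Gamma(s)L(f_k,s)$ is invariant under $s\to k-s$, which gives
\beq
L'(f_6,0)=\frac{960}{\pi^6}L(f_6,6) \ , \qquad
L'(f_4,-1)=-\frac{192}{\pi^6}L(f_4,5) \ .
\label{fe}
\eeq
In this notation the known evaluations are \cite{sw,samart,prs}
\beq
\fl z_{bcc(2)}=\frac{4\beta(2)}{\pi} \ , \quad
z_{bcc(3)}=4L'(\eta_4^6,0) \ , \quad
z_{bcc(4)}=8L'(f_4,0)-28\zeta'(-2) \ .
\label{known}
\eeq

The Jacobi theta constants of nome $p$ give the following forms on $\Gamma_0(4)$
with character $\chi$, of weights 1, 3 and 3 \cite{bb}:
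\beqs
\Theta(p)&=&\theta_3^2=1+4\sum_{a,m\ge1}\chi(a)p^{am} \ , \qquad
C(p)=\frac{\theta_2^4\theta_3^2}{16}=\sum_{a,m\ge1}\chi(a)m^2p^{am} \ , \nonumber\\
D(p)&=&\theta_3^2\theta_4^4=1-4\sum_{a,m\ge1}\chi(a)a^2p^{am} \ .
\eeqs
By Sturm's bound \cite{sturm}, two forms of weight $k$ on $\Gamma_0(16)$ are equal
if their expansions agree through $p^{2k}$. We also use the fact that the $n$th
Rankin--Cohen bracket of two forms of weight 1 is a form of weight $2+2n$
\cite{zagier}.

\section{$bcc(6)$ Lattice}

\subsection{Reduction to a Single Integral}

Let $X=\cos\vartheta_1\cos\vartheta_2\cos\vartheta_3$ with independent uniform
angles, so that $\langle|X|^{2s}\rangle=A(s)^3$. For $y>0$ set $p=e^{-\pi y/2}$
and $q=p^2$. From now on the $\theta_i$ have nome $q$. Put
$\lambda=\theta_2^4/\theta_3^4$ and $t=4\lambda(1-\lambda)=64q+\cdots$. As $y$ goes
from 1 to $\infty$, $t$ decreases from 1 to 0, and \cite{bb}
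\beq
\sum_{n\ge0}A(n)^3t^n=\theta_3^4 \ , \qquad
\frac{d\ln t}{dy}=-\pi(1-2\lambda)\theta_3^4 \ .
\label{clausen}
\eeq
Moreover $\theta_3^4$, $y\theta_3^4$ and $y^2\theta_3^4$ are annihilated by
Clausen's operator $(t\partial_t)^3-t(t\partial_t+\frac12)^3$.

Let $w(n)=-15$ if $4|n$, and $w(n)=1$ otherwise. Define
\beqs
\cE(y)&=&(1-2\lambda)\theta_3^8=\theta_4^8-\theta_2^8
=1-16\sum_{m,n\ge1}w(n)m^3q^{mn} \ , \label{Eq}\\
\cG(y)&=&t^{1/2}\cE=2\theta_2^2\theta_4^2(\theta_4^4-\theta_2^4)
=8\sum_{a,b\ge1}\chi(ab)a^3p^{ab} \ . \label{Gq}
\eeqs
Eq. (\ref{Eq}) follows from Jacobi's series for $\theta_4^8$ and $\theta_2^8$. In
eq. (\ref{Gq}), $\theta_2^2=\Theta(p)-\Theta(p^2)$ and
$\theta_4^2=2\Theta(p^4)-\Theta(p^2)$, so both sides have weight 4 on
$\Gamma_0(16)$. Both begin with $8(p-28p^3+126p^5-344p^7)+O(p^9)$, so they are equal.
The inversion $y\to1/y$ exchanges $\theta_2$ and $\theta_4$ and multiplies each
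$\theta_i$ by $\sqrt y$. Hence
\beq
\cE(1/y)=-y^4\cE(y) \ , \qquad \cG(1/y)=-y^4\cG(y) \ .
\label{inv}
\eeq
Thus $\cG$ decays exponentially at both ends, and for all $s$
\beq
\int_0^\infty y^{s-1}\cG\,dy=8\,\Gamma(s)(2/\pi)^s\beta(s)\beta(s-3) \ .
\label{mellin}
\eeq

We next show that $X^2$ is distributed as $t(y)$ under the positive measure
\beq
d\mu=\frac12(y^2-1)\,\cG(y)\,dy \ , \qquad y\ge1 \ .
\label{mu}
\eeq
This is a modular form of the bcc density of states \cite{joyce}. By eq.
(\ref{inv}), the total mass is $\frac12\int_0^\infty y^2\cG\,dy$, which equals 1 by
eq. (\ref{mellin}). With $\psi=(y^2-1)\theta_3^4$, the moments are
\beq
\mu_n=\int t^n\,d\mu=\frac{1}{2\pi}\int_0^1t^{n+1/2}\,\psi\,\frac{dt}{t} \ .
\eeq
Under $y\to1/y$, $\psi$ is odd and $t$ is even, and $1-t=(1-2\lambda)^2$ has a double
zero at $y=1$. So near $t=1$, $\psi$ is $\sqrt{1-t}$ times an analytic function. The
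last integral is therefore half of an integral along a loop that starts at 0,
circles 1 and returns to 0. On this loop we may integrate Clausen's equation by
parts with no boundary terms, obtaining $(n+1)^3\mu_{n+1}=(n+\frac12)^3\mu_n$.
Hence $\mu_n=A(n)^3$. A measure on $[0,1]$ is determined by its moments, and the
assertion follows.

Now define
\beq
\cM(y)=\pi y+16\sum_{m,n\ge1}w(n)\frac{m^2}{n}q^{mn} \ , \qquad
\cM'=\pi\cE \ .
\label{Mq}
\eeq
For $y\ge1$ we have $\cM=-\ln(t/64)-\sum_{n\ge1}A(n)^3t^n/n$. Indeed, the two
sides have the same derivative by eq. (\ref{clausen}), and both are $\pi y+o(1)$ at
infinity. Since $\langle\ln X^2\rangle=-6\ln2$, integration against $\mu$ gives
$12\ln2+2I_6$. That is,
\beq
z_{bcc(6)}=\frac14\int_1^\infty(y^2-1)\,\cG(y)\cM(y)\,dy \ .
\label{single}
\eeq
The $p$-expansions converge geometrically for $y\ge1$, so we can integrate term
by term. Put $\alpha_n=\pi n/2$, $g_n=\chi(n)\sigma_3(n)$ and
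$b_n=16\sum_{1\le k<n/2}g_{n-2k}[\sigma_3(k)-16\sigma_3(k/4)]/k$. The result is
\beq
\fl z_{bcc(6)}=4\sum_{n\ {\rm odd}}e^{-\alpha_n}\left[
\frac{\pi g_n(\alpha_n^2+3\alpha_n+3)}{\alpha_n^4}
+\frac{b_n(\alpha_n+1)}{\alpha_n^3}\right] \ .
\label{series}
\eeq
The terms are $e^{-\pi n/2}$ times a factor of polynomial growth, whereas those of
eq. (\ref{Id}) decay only as $n^{-4}$. The first five, added by hand, give
$4.15012$, in agreement with the table in Ref. \cite{cs}.

\subsection{Extension to the Half-Line}

Eqs. (\ref{inv}) and (\ref{Mq}) imply
\beq
\cM(y)=\frac{\cM(y)+\cM(1/y)}{2}-\frac\pi2\int_1^y(v^2-1)\cE(v)\,dv \ .
\eeq
We insert this in eq. (\ref{single}). The form $(y^2-1)\cG\,dy$ changes sign under
$y\to1/y$, so the first part combines into one integral over $(0,\infty)$. In the
second part, $(v^2-1)\cE\,dv=2t^{-1/2}d\mu$. With $Y$ an independent copy of $X$,
we obtain
\beq
z_{bcc(6)}=\frac{T_3-T_1}{8}-R \ ,
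\label{split}
\eeq
where
\beq
T_s=\int_0^\infty y^{s-1}\cG(y)\cM(1/y)\,dy \ , \qquad
R=\frac\pi4\Bigl\langle\frac{1}{\max(|X|,|Y|)}\Bigr\rangle \ .
\eeq
The Fourier transform of $1/(1+16u^2)$ gives
\beq
\frac{\pi}{4\max(|X|,|Y|)}=\int_{-\infty}^\infty
|X|^{-1/2+2iu}\,|Y|^{-1/2-2iu}\,\frac{du}{1+16u^2} \ .
\eeq
Averaging over $X$ and $Y$, we find
\beq
R=\frac{1}{\pi^3}\int_{-\infty}^\infty
\left|\frac{\Gamma(\frac14+iu)}{\Gamma(\frac34+iu)}\right|^6
\frac{du}{1+16u^2} \ .
\label{R}
\eeq

To evaluate $T_s$ we use the rearrangement introduced by Rogers and Zudilin
\cite{rz}, which was also used in \cite{prs}. Insert the series (\ref{Gq}) and
(\ref{Mq}), and in the term labeled by $(a,b,m,n)$ replace $y$ by $ny/a$. The
integral of the sum of absolute values is finite, since that sum decays
exponentially at both ends. The fourfold sum now factorizes in a different way:
\beq
T_s=\pi\int_0^\infty y^{s-2}\cG\,dy
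+128\int_0^\infty y^{s-1}U_s(y)V_s(1/y)\,dy \ ,
\label{swap}
\eeq
with
\beq
\fl U_s(y)=\sum_{b,n\ge1}\chi(b)w(n)n^{s-1}p^{bn} \ , \qquad
V_s(v)=\sum_{a,m\ge1}\chi(a)a^{3-s}m^2e^{-\pi amv} \ .
\eeq
Below we repeatedly use
$\int_0^\infty y^{s-1}f(p^k)\,dy=\Gamma(s)(2/\pi k)^sL(f,s)$, always within the range of
absolute convergence.

\subsection{Evaluation of $T_3$ and $T_1$}

For $s=3$ the first integral in eq. (\ref{swap}) vanishes by eq. (\ref{inv}). We
have $U_3=C(p)-256C(p^4)$ and $V_3(1/y)=C(e^{-\pi/y})=y^3D(p^2)/16$. The product
\beqs
\fl U_3D(p^2)=p+4p^2+4p^3-256p^4-10p^5+976p^6-56p^7 \nonumber\\
+\,29p^9-3880p^{10}+332p^{11}+3072p^{12}+\cdots
\eeqs
has weight 6 on $\Gamma_0(16)$. Sturm's bound identifies it as
\beq
\frac12f_6(p)+32f_6(p^2)+\frac12h(p)-28h(p^2)-256h(p^4) \ .
\eeq
In the integral against $y^5\,dy$, the coefficient of $L(h,6)$ is proportional to
$\frac12-\frac{28}{2^6}-\frac{256}{4^6}=0$, while for $L(f_6,6)$ the corresponding
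factor is $\frac12+\frac{32}{2^6}=1$. Therefore
\beq
T_3=8\,\Gamma(6)(2/\pi)^6L(f_6,6)=64L'(f_6,0) \ .
\label{T3}
\eeq

For $s=1$, eqs. (\ref{inv}) and (\ref{mellin}) show that the first term in eq.
(\ref{swap}) is $-\pi\int_0^\infty y^3\cG\,dy=-192\beta(4)/\pi^2$. Introduce the
forms of weight 1
\beqs
\fl u(y)=\frac{\Theta(p)-16\Theta(p^4)}{4}
=-\frac{15}{4}+p+p^2-15p^4+2p^5-15p^8+p^9+2p^{10}+O(p^{13}) \ , \nonumber\\
\fl g(y)=\Theta(p^2)=1+4p^2+4p^4+4p^8+8p^{10}+O(p^{13}) \ .
\eeqs
Then $U_1=u+\frac{15}{4}$ and $V_1=g''/4\pi^2$, with primes denoting derivatives in
$y$. From $g(1/y)=yg(y)$ we get $g''(1/y)=2y^3g+4y^4g'+y^5g''$. Put
\beq
P=ug+\frac{15}{4} \ , \quad B_1=ug'-u'g \ , \quad B_2=ug''-4u'g'+u''g \ .
\eeq
Here $B_1$ and $B_2$ are multiples of Rankin--Cohen brackets, and
\beq
ug'=\frac{P'+B_1}{2} \ , \qquad ug''=\frac{P''}{3}+\frac{B_1'}{2}+\frac{B_2}{6} \ .
\eeq
We substitute these and integrate by parts. No boundary terms arise: $P$, $g-1$,
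$B_1$ and $B_2$ decay exponentially at infinity, and the $j$th derivatives of $u$
and $g$ are $O(y^{-1-j})$ at zero. This yields
\beq
\fl \int_0^\infty U_1(y)\,g''(1/y)\,dy=\int_0^\infty\Bigl[\frac23y^3P-\frac12y^4B_1
+\frac16y^5B_2+\frac{45}{2}y^3(g-1)\Bigr]dy \ .
\label{parts}
\eeq

With $e(p)=\sum\sigma_1(n)p^n$, Sturm's bound in weights 2, 4 and 6 gives
\beqs
\fl P=p-14p^2+4p^3-26p^4+\cdots \nonumber\\
=e(p)-17e(p^2)+18e(p^4)-40e(p^8)+128e(p^{16}) \ , \label{P}\\
\fl (2/\pi)B_1=p+32p^2-4p^3-2p^5-128p^6+24p^7+O(p^9)=f_4(p)+32f_4(p^2) \ , \\
\fl (2/\pi)^2B_2=p-56p^2-12p^3-512p^4+54p^5+672p^6-88p^7-99p^9 \nonumber\\
-\,3024p^{10}+540p^{11}+6144p^{12}+\cdots \nonumber\\
=h(p)-56h(p^2)-512h(p^4) \ .
\eeqs
For eq. (\ref{P}), note that a combination $\sum\gamma_k[e(p^k)-\frac1{24}]$ over
$k|16$ is modular when $\sum\gamma_k/k=0$. This condition holds here, and the constant
term is $-\frac{15}{4}$, as for $ug$.

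The integrals of $y^3P$ and $y^5B_2$ both vanish, because
\beq
\fl 1-\frac{17}{2^4}+\frac{18}{4^4}-\frac{40}{8^4}+\frac{128}{16^4}=0 \ , \qquad
1-\frac{56}{2^6}-\frac{512}{4^6}=0 \ .
\eeq
The other two are $\int y^4B_1\,dy=768L(f_4,5)/\pi^4$ and
$\int y^3(g-1)\,dy=24\zeta(4)\beta(4)/\pi^4=4\beta(4)/15$. Hence
\beq
\fl T_1=-\frac{192\beta(4)}{\pi^2}
+\frac{32}{\pi^2}\Bigl[6\beta(4)-\frac{384}{\pi^4}L(f_4,5)\Bigr]=64L'(f_4,-1) \ .
\label{T1}
\eeq
Combining eqs. (\ref{split}), (\ref{R}), (\ref{T3}) and (\ref{T1}), we arrive at
\beq
\fl z_{bcc(6)}=8L'(f_6,0)-8L'(f_4,-1)-\frac{1}{\pi^3}\int_{-\infty}^\infty
\left|\frac{\Gamma(\frac14+iu)}{\Gamma(\frac34+iu)}\right|^6
\frac{du}{1+16u^2} \ .
\label{z6}
\eeq

By eq. (\ref{fe}), the first two terms equal $1536[5L(f_6,6)+L(f_4,5)]/\pi^6$. The
first continues the sequence in eq. (\ref{known}), with a noncritical value of a
form whose weight equals the dimension. The term $R$ is a double integral of
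Eisenstein series that starts at $y=1$ rather than at a cusp, so the
rearrangement (\ref{swap}) does not apply to it. We do not know whether it reduces
to $L$-values.

\section{Finite $bcc(d)$ Lattices}

\subsection{Exact Enumeration}

Consider the vertices of $bcc(d)$ in the box $\prod_j[0,L_j]$, with integers
$L_j\ge2$. Each direction is periodic, free or wired. In a periodic direction
the two faces are identified. All corners on the faces normal to wired directions
are merged into a single vertex. Let $F$ and $W$ be the sets of free and wired
directions, and $B=F\cup W$. Let $\omega=1$ if $W$ is empty and $\omega=0$ otherwise.
There are $\Omega=\prod L_j$ centers and $n_0=\prod n_j$ unmerged corners, where
$n_j=L_j$, $L_j+1$ or $L_j-1$ for a periodic, free or wired direction.

The matrix of adjacencies between centers and unmerged corners is a tensor
product $\bigotimes E_j$ of one-dimensional incidence matrices. The corner degrees
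form the diagonal matrix $\Delta=\bigotimes\Delta_j$, where $\Delta_j$ has entry 1 at
a free end and 2 elsewhere. Thus $\log_2\det\Delta=dn_0-2\sum_{j\in F}n_0/n_j$.
Eliminating these corners from the Laplacian leaves $2^d(1-\bigotimes Q_j)$ on the
centers, with $Q_j=\frac12E_j\Delta_j^{-1}E_j^T$. The matrix $Q_j$ has $\frac12$ on the
diagonal and $\frac14$ for each adjacency, except that its end entries are $\frac34$
in the free case and $\frac14$ in the wired case. Its eigenvalues are
$\cos^2\pi x_j$, where
\beqs
x_j=k/L_j \ , & \quad 0\le k<L_j & \quad {\rm (periodic)} \ , \nonumber\\
x_j=k/2L_j \ , & \quad 0\le k<L_j & \quad {\rm (free)} \ , \nonumber\\
x_j=k/2L_j \ , & \quad 0<k\le L_j & \quad {\rm (wired)} \ .
\eeqs
We apply the matrix-tree theorem, deleting the merged vertex if $\omega=0$ and
one center if $\omega=1$. In the latter case the cofactor of the reduced matrix is the
product of its nonzero eigenvalues divided by $\Omega$. With the convention
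$\phi(0)=0$, this gives
\beq
\fl \ln N_{ST}=b\ln2-\omega\ln\Omega+\sum_x\phi(x) \ , \qquad
b=d(\Omega+n_0-\omega)-2\sum_{j\in F}\frac{n_0}{n_j} \ .
\label{finite}
\eeq
For $d=2$, products of this type were obtained by Knuth \cite{knuth}.

As in Ref. \cite{louis}, we reduce the box to tori by reflection. For
$\ell=(\ell_1,\cdots,\ell_d)$, let $S(\ell)$ be the sum of $\phi$ over the points
$x_j=k_j/\ell_j$ with $0\le k_j<\ell_j$. For an even function of period 1, the free sum is
half of the sum over all $k$ modulo $2L_j$, plus half of the value at 0, minus half
of the value at $\frac12$. In the wired sum the last two signs are reversed. Now
$\phi$ vanishes whenever some $x_j=\frac12$, and setting $x_j=0$ turns $\phi$ into the same
function in one dimension less. Consequently
\beq
\sum_x\phi(x)=2^{-|B|}\sum_J(-1)^{|J\cap W|}S(\ell^J) \ .
\label{reflect}
\eeq
Here $J$ runs over the subsets of $B$ with $|J|<d$. The vector $\ell^J$ has entries
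indexed by $j\notin J$, equal to $2L_j$ for $j\in B$ and to $L_j$ otherwise.

\subsection{Expansion of the Torus Sum}

Expansions of singular Riemann sums go back to Lyness \cite{lyness}, and their
relation to Epstein zeta functions is developed in \cite{wm,bk}. We give a
proof for $S(\ell)$ that is uniform in the order. Assume $L\le\ell_j\le\kappa L$ with $L$
large. Below, $K$ denotes constants that depend only on $d$ and $\kappa$. Let
$\cK=\bigoplus\ell_j^{-1}{\mathbb Z}$, $\cK^*=\bigoplus\ell_j{\mathbb Z}$ and
$v=\prod\ell_j$. Let $Z_\ell(s)$ be the continuation of
$\sum_{x\in\cK\setminus0}|x|^{-2s}$, so that $Z_\ell(0)=-1$.

Near the origin,
\beq
\phi(x)=\ln(\pi^2|x|^2)+\sum_{m\ge1}\phi_m(x) \ ,
\eeq
where $\phi_m$ is homogeneous of degree $2m$. It is $\pi^{2m}|x|^{-2m}$ times a
polynomial of degree $4m$ with rational coefficients. Decomposing that polynomial
into harmonic parts, we can write
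\beq
\phi_m(x)=\pi^{2m}\sum_{i=-m}^{m}\frac{H_{m,i}(x)}{|x|^{2i}} \ ,
\label{harm}
\eeq
with $H_{m,i}$ harmonic and homogeneous of degree $2m+2i$, again with rational
coefficients. For example, $H_{1,1}=\frac16[\sum x_j^4-3|x|^4/(d+2)]$.

For real $x\ne0$ and complex $z$ with $|z-x|\le|x|/4$, we have
${\rm Re}\sum z_j^2\ge\frac{7}{16}|x|^2$. Cauchy's estimate in a scaling parameter then
gives $|\phi_m(z)|\le(K|x|)^{2m}$. We may therefore fix $\delta<\frac14$ so that the
tail $\tau_M=\sum_{m\ge M}\phi_m$ satisfies $|\tau_M(z)|\le(K|x|)^{2M}$ for
$|x|_\infty\le2\delta$ and all $M\ge1$.

Put $N=2M+d+1$. Choose a smooth cutoff $\xi$ equal to 1 for $|x|_\infty\le1$ and to 0
for $|x|_\infty\ge2$, whose derivatives of order $j\le N$ are bounded by $(KN)^j$
\cite{hormander}. For $r\in\delta\,2^{\mathbb Z}$ let $\xi_r(x)=\xi(x/r)$ and
$\rho_r=\xi_r-\xi_{r/2}$. Define
\beq
\cD[f]=\sum_{x\in\cK\setminus0}f(x)-v\int f\,dx \ .
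\eeq
Suppose that $f$ is holomorphic, with $|f|\le f_r$, at the points $z$ associated as
above with the support of $\rho_r$. The $N$th derivatives of $\rho_rf$ are then at most
$(KN/r)^Nf_r$. Poisson summation and $N$ integrations by parts give
\beq
|\cD[\rho_rf]|\le(KN)^N(rL)^{d-N}f_r \ .
\label{shell}
\eeq

We split $\phi$ into three kinds of terms. First, $(1-\xi_\delta)\phi$ is smooth on
the torus, with $N$th derivatives at most $(KN)^N$. Its sum differs from $v$ times its
integral by at most $(KN)^NL^{d-N}$.

Second, choose $r_0$ with $1\le r_0L<2$ and write
$\xi_\delta=\xi_{r_0}+\sum_{r_0<r\le\delta}\rho_r$. The support of $\xi_{r_0}$ contains a
bounded number of points of $\cK$, so $|\cD[\xi_{r_0}\tau_M]|\le(K/L)^{2M}$. By eq.
(\ref{shell}), the shell $r$ contributes at most $(KN)^NL^{-2M}/(rL)$. Hence
$|\cD[\xi_\delta\tau_M]|\le(KM/L)^{2M}$.

Third, let $f$ be $\ln(\pi^2|x|^2)$ or $\phi_m$ with $m<M$, and set
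\beq
\cD_\infty[f]=\cD[\xi_\delta f]+\sum_{r>\delta}\cD[\rho_rf] \ .
\eeq
By eq. (\ref{shell}), the last series is at most $(KN)^NL^{-2M-1}$. So we may replace
each $\cD[\xi_\delta f]$ by $\cD_\infty[f]$, at a total cost of $(KM/L)^{2M}$.

It remains to identify $\cD_\infty$. If $f$ is 1 or $\phi_m$, and ${\rm Re}\,s$ is
large, then
\beq
\fl \sum_{x\in\cK\setminus0}\frac{f}{|x|^{2s}}
=\sum_{x\in\cK\setminus0}\frac{\xi_\delta f}{|x|^{2s}}
+\sum_{r>\delta}\cD\Bigl[\frac{\rho_rf}{|x|^{2s}}\Bigr]
+v\int\frac{(1-\xi_\delta)f}{|x|^{2s}}\,dx \ .
\eeq
By eq. (\ref{shell}), the middle series is holomorphic in a half-plane containing
$s=0$. In polar coordinates one sees that the last integral continues to
$-\int\xi_\delta f|x|^{-2s}dx$ near $s=0$. The continuation of the left side is thus
$\cD_\infty[f|x|^{-2s}]$. Taking $f=1$ and differentiating, we get
$\cD_\infty[\ln(\pi^2|x|^2)]=-Z_\ell'(0)-2\ln\pi$.

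For $f=\phi_m$ we use Epstein's functional equation \cite{siegel}. If $H$ is harmonic of
even degree $k>0$ and $\nu=k+d/2$, it states that
\beq
\fl \frac{\Gamma(s)}{\pi^s}\sum_{x\in\cK\setminus0}\frac{H(x)}{|x|^{2s}}
=(-1)^{k/2}\,v\,\frac{\Gamma(\nu-s)}{\pi^{\nu-s}}
\sum_{y\in\cK^*\setminus0}\frac{H(y)}{|y|^{2\nu-2s}} \ ,
\eeq
where both sides are entire. The terms of eq. (\ref{harm}) with $-m<i\le0$ therefore
contribute zero, and so does the term $i=-m$, since $Z_\ell(-m)=0$. The others give
$\cD_\infty[\phi_m]=c_m(\ell)$, where
\beq
\fl c_m(\ell)=\frac{v}{\pi^{d/2}}\sum_{i=1}^m(-1)^{m+i}\,
\frac{\Gamma(\frac d2+2m+i)}{(i-1)!}
\sum_{y\in\cK^*\setminus0}\frac{H_{m,i}(y)}{|y|^{d+4m+2i}} \ .
\label{cm}
\eeq
These sums converge absolutely, and $c_m$ is homogeneous of degree $-2m$ in $\ell$.
We have proved that, for all $M\ge1$,
\beq
\fl \Bigl|S(\ell)-2vI_d+Z_\ell'(0)+2\ln\pi-\sum_{m=1}^{M-1}c_m(\ell)\Bigr|
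\le\Bigl(\frac{KM}{L}\Bigr)^{2M} \ .
\label{torus}
\eeq

\subsection{Result and Special Cases}

Let $L=\min L_j$ be large, with the ratios $L_j/L$ bounded. We apply eq.
(\ref{torus}) in dimension $d-|J|$ to each term of eq. (\ref{reflect}) and substitute
into eq. (\ref{finite}). For every $d$, every choice of boundary conditions and every
$M\ge1$, this gives
\beqs
\fl \ln N_{ST}=b\ln2-\omega\ln\Omega
+\sum_J(-1)^{|J\cap W|}\,2^{1-|J|}\,I_{d-|J|}\prod_{j\notin J}L_j \nonumber\\
+\,2^{-|B|}\sum_J(-1)^{|J\cap W|}
\Bigl[-Z_{\ell^J}'(0)-2\ln\pi+\sum_{m=1}^{M-1}c_m(\ell^J)\Bigr]+\epsilon_M \ ,
\label{main}
\eeqs
where $|\epsilon_M|\le(KM/L)^{2M}$. The choice $M=\lfloor L/eK\rfloor$ makes the error
exponentially small in $L$.

The coefficient of $\Omega$ in eq. (\ref{main}) is $2z_{bcc(d)}$, which recovers the
formula of Ref. \cite{cs}. Since $b$ is a polynomial in the $L_j$, the coefficient
belonging to a face of codimension $r<d$ is $\pm2^{1-r}z_{bcc(d-r)}$ plus a rational
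multiple of $\ln2$. In particular, eq. (\ref{z6}) also gives the surface term of
$bcc(7)$.

For a cubic torus, the inner sum in eq. (\ref{cm}) is a power of $L$ times the
$L$-function of $\sum_{k\in{\mathbb Z}^d}H_{m,i}(k)p^{|k|^2}$. This series is a cusp
form on $\Gamma_0(4)$ of weight $\frac d2+2m+2i$ with rational coefficients
\cite{shimura}, and the $L$-function is evaluated at $\frac d2+2m+i$. When $d$ is even,
this is a critical value. By eq. (\ref{reflect}), the corrections for cubes with
boundary are combinations of such $L$-values in dimensions up to $d$.

We close with two examples. Write $Z_d$ for the Epstein zeta function of
${\mathbb Z}^d$. For the ordinary bcc lattice on a free cube,
$b=6L^3+3L^2-3L-6$. Using $I_1=-\ln2$, $Z_1=2\zeta$ and $Z_2=4\zeta\beta$, we find
\beqs
\fl \ln N_{ST}=8L'(\eta_4^6,0)\,L^3+\Bigl(\frac{12\beta(2)}{\pi}-3\ln2\Bigr)L^2
-\frac{9\ln2}{2}\,L-\frac54\ln L \nonumber\\
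+\,\frac32\ln\Gamma(1/4)-\frac{17}{4}\ln2-\frac{11}{8}\ln\pi-\frac18Z_3'(0)+O(L^{-2}) \ .
\eeqs
For the cubic torus with $d=4$, Jacobi's formula gives
$Z_4(s)=8(1-4^{1-s})\zeta(s)\zeta(s-1)$. The theta series of $H_{1,1}$ begins with
$\frac23p$, and it equals $\frac23h$ because $h$ spans the cusp forms of weight 6 on
$\Gamma_0(4)$. Hence
\beqs
\fl \ln N_{ST}=[16L'(f_4,0)-56\zeta'(-2)]\,L^4-2\ln L
-\frac{17}{3}\ln2-\ln\pi-12\zeta'(-1) \nonumber\\
+\,\frac{16L(h,5)}{\pi^2L^2}+O(L^{-4}) \ .
\eeqs

\section*{References}

\begin{thebibliography}{99}

\bibitem{sw} Shrock R and Wu F Y 2000 {\it J. Phys. A} {\bf 33} 3881

\bibitem{cs} Chang S-C and Shrock R 2006 {\it J. Phys. A} {\bf 39} 5653
(cond-mat/0602574)

\bibitem{gr} Guttmann A J and Rogers M D 2012 {\it J. Phys. A} {\bf 45} 494001

\bibitem{samart} Samart D 2013 {\it Ramanujan J.} {\bf 32} 245 (arXiv:1205.4803)

\bibitem{prs} Papanikolas M A, Rogers M D and Samart D 2014 {\it Math. Z.}
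{\bf 276} 1151 (arXiv:1305.2143)

\bibitem{fop} Frechette S, Ono K and Papanikolas M 2004 {\it Int. Math. Res. Not.}
no 60, 3233

\bibitem{osz} Osburn R, Straub A and Zudilin W 2018 {\it Ann. Inst. Fourier}
{\bf 68} 1987

\bibitem{dd} Duplantier B and David F 1988 {\it J. Stat. Phys.} {\bf 51} 327

\bibitem{ik} Izmailian N Sh and Kenna R 2014 arXiv:1409.7282

\bibitem{cjk} Chinta G, Jorgenson J and Karlsson A 2010 {\it Nagoya Math. J.}
{\bf 198} 121

\bibitem{louis} Louis J 2015 arXiv:1507.08652

\bibitem{hk} Hou Y and Kandel S 2019 arXiv:1910.02887

\bibitem{vertman} Vertman B 2018 {\it Monatsh. Math.} {\bf 186} 539

\bibitem{mv} Meiners A and Vertman B 2022 arXiv:2202.02420

\bibitem{bb} Borwein J M and Borwein P B 1987 {\it Pi and the AGM} (New York: Wiley)

\bibitem{sturm} Sturm J 1987 {\it Lecture Notes in Mathematics} vol 1240 (Berlin:
Springer) p 275

\bibitem{zagier} Zagier D 1994 {\it Proc. Indian Acad. Sci. Math. Sci.} {\bf 104} 57

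\bibitem{joyce} Joyce G S 1971 {\it J. Math. Phys.} {\bf 12} 1390

\bibitem{rz} Rogers M and Zudilin W 2012 {\it Compositio Math.} {\bf 148} 385

\bibitem{knuth} Knuth D E 1997 {\it J. Algebraic Combin.} {\bf 6} 253

\bibitem{lyness} Lyness J N 1976 {\it Math. Comp.} {\bf 30} 1

\bibitem{wm} Wu B and Martinsson P-G 2020 arXiv:2007.02512

\bibitem{bk} Buchheit A A and Ke{\ss}ler T 2021 arXiv:2102.10941

\bibitem{hormander} H\"ormander L 1983 {\it The Analysis of Linear Partial
Differential Operators I} (Berlin: Springer) sections 1.3 and 1.4

\bibitem{siegel} Siegel C L 1961 {\it Lectures on Advanced Analytic Number Theory}
(Bombay: Tata Institute) chapter I

\bibitem{shimura} Shimura G 1973 {\it Ann. of Math.} {\bf 97} 440

\end{thebibliography}

\end{document}
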